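\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\C{\mathbb C}
\newcommand\lam{\lambda}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ot{\otimes}
\newcommand\ul{\underline}

\begin{document}
\title[Wigner's theorem for pairs of ray transformations]
{A Short Proof of Moln\'ar's Wigner-Type Theorem for Pairs of Ray
Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Moln\'ar's extension of Wigner's
theorem to pairs of ray transformations. The implementing operator is
written down explicitly by means of the polarization identity, and the
argument is the same in every dimension. Wigner's theorem for indefinite,
possibly non-Hermitian, inner products follows.
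\end{abstract}
\maketitle

\noindent
According to Wigner's theorem, a bijection of the rays of a complex
Hilbert space that leaves transition probabilities unchanged comes from a
unitary or an antiunitary operator. Several elementary proofs are known;
see, for example, \cite{Bar,Geh,SMCS}. Bracci, Morchio and Strocchi
\cite{BMS} obtained a version for indefinite Hermitian inner products.
Moln\'ar \cite{Mol} dispensed with Hermitian symmetry by proving a theorem
on \emph{pairs} of ray transformations, which is the subject of this note.
He constructs a bounded idempotent-valued measure, extends it to a Jordan
homomorphism by a form of Gleason's theorem, splits the extension by the
Jacobson--Rickart theorem, and then uses Hou's description of linear rank
preservers.

Later work on indefinite inner products weakened the hypothesis to the
preservation of orthogonality \cite{MolU}, and \v Semrl \cite{Sem} showed
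that such results have short proofs based on the fundamental theorem of
projective geometry. To our knowledge, this is also the shortest route to
the theorem on pairs that the literature provides. It is taken in closely
related settings by Ili\v sevi\'c and Turn\v sek \cite{IT}, for
semi-inner products, and by Paseka and Vetterlein \cite{PV}, for maps of
projective spaces that possess an adjoint. On that route the main work is
done by the fundamental theorem (see \cite{Fau} for an elementary proof),
which requires dimension at least 3 and yields only a semilinear map. The
field automorphism and the scalar factors must then be determined
separately.

The proof below obtains the operator from a formula. Apart from elementary
facts on inner products, it uses only the uniform boundedness principle
and the bounded inverse theorem, and these only to see that the operator
and its inverse are continuous. It needs no basis, no adjustment of
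phases and no assumption on the dimension. Wigner's theorem is not used
either; it is the special case in which the two transformations coincide.

Some of the underlying ideas are old. Passing from rays to rank-one
operators in order to linearize the problem is the basis of Moln\'ar's
method \cite{MolA,Mol}. Recovering an operator from the images of the
rank-one operators $x\ot e$, with $e$ fixed, is the usual way of showing
that an isomorphism of operator algebras is spatial; see \cite{Che}. The
alternative between linear and conjugate-linear operators arises in a
similar form in Davies' description of pure positive maps
\cite[Chapter 2]{Dav}, and our equation \eqref{E:adj} is a metric
counterpart of the adjointness relation in \cite{PV}. What we add is the
observation that \eqref{E:adj} gives the linearization at once, together
with an identity, \eqref{E:mod}, from which the rest can be read off.

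We use the following notation. Inner products are linear in the first
variable. For a vector $x$ in a complex Hilbert space $H$, its ray is
$\ul x=\{\lam x:\lam\in\C,\ |\lam|=1\}$. We write $\ul H$ for the set of
rays and put $\ul x\cdot\ul y=|\la x,y\ra|$. A ray is determined by these
products:
\begin{equation}\label{E:ray}
|\la a,z\ra|=|\la b,z\ra|\ \text{ for all } z\in H
\quad\Longrightarrow\quad \ul a=\ul b.
\end{equation}
Indeed, $z=a$ and $z=b$ give $\|a\|^2=|\la a,b\ra|=\|b\|^2$, so equality
holds in the Cauchy--Schwarz inequality. The operator
$z\mapsto\la z,b\ra a$ is denoted by $a\ot b$. The adjoint of a bounded
conjugate-linear operator $U$ is defined by $\la Ux,z\ra=\la U^*z,x\ra$.
Thus $|\la Ux,z\ra|=|\la x,U^*z\ra|$ for linear and conjugate-linear
operators alike.

The following is the main theorem of \cite{Mol}, where it is stated for
$\dim H\geq 3$.

\begin{theorem}
Suppose that $H$ is a nonzero complex Hilbert space and that two
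bijections $T,S$ of $\ul H$ satisfy
\[
T\ul x\cdot S\ul y=\ul x\cdot\ul y\qquad(x,y\in H).
\]
Then $T\ul x=\ul{Ux}$ and $S\ul x=\ul{Vx}$ for all $x\in H$, where $U$ and
$V=(U^*)^{-1}$ are bounded invertible operators on $H$, both linear or
both conjugate-linear.
\end{theorem}

\begin{proof}
Choose arbitrary representatives $f(x)\in T\ul x$ and
$g(z)\in S^{-1}\ul z$. The hypothesis becomes
\begin{equation}\label{E:adj}
|\la f(x),z\ra|=|\la x,g(z)\ra|\qquad(x,z\in H).
\end{equation}
As $T$ is onto, we can fix $e\in H$ such that $p=f(e)$ is a unit vector.
Define
\[
M_x=\frac14\sum_{k=0}^3 i^k\,f(x+i^ke)\ot f(x+i^ke)\qquad(x\in H).
\]
By \eqref{E:adj} and the polarization identity in $\C$,
\[
\la M_xz,z\ra=\frac14\sum_{k=0}^3 i^k\,|\la x+i^ke,g(z)\ra|^2
=\la x,g(z)\ra\,\overline{\la e,g(z)\ra}.
\]
An operator on a complex Hilbert space is determined by its quadratic
form, so $x\mapsto M_x$ is linear. Taking absolute values and using
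\eqref{E:adj} again, we get
\begin{equation}\label{E:mod}
|\la M_xz,z\ra|=|\la f(x),z\ra|\,|\la p,z\ra|\qquad(x,z\in H).
\end{equation}

We claim that either all the $M_x$ or all the $M_x^*$ vanish on $p^\perp$.
For $(x,z,w)\in H\times p^\perp\times H$ put
\[
\alpha=\la M_xz,w\ra,\qquad \beta=\la M_xw,z\ra=\la w,M_x^*z\ra.
\]
By \eqref{E:mod} we have $\la M_xz,z\ra=0$. Apply \eqref{E:mod} to
$z+r\lam w$, where $r>0$ and $|\lam|=1$, divide by $r$, and let $r\to0$.
The result is
\[
|\bar\lam\alpha+\lam\beta|=|\la f(x),z\ra|\,|\la p,w\ra|.
\]
As $\lam$ varies, the left side takes both values $|\alpha|+|\beta|$ and
$\bigl||\alpha|-|\beta|\bigr|$, while the right side is constant. Hence
$\alpha\beta=0$ at every point of $H\times p^\perp\times H$. Now $\alpha$
and $\beta$ are real-trilinear in $(x,z,w)$. If $\alpha$ were nonzero at
one point and $\beta$ at another, their restrictions to the real line
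through these points would be nonzero polynomials with zero product.
So $\alpha\equiv0$ or $\beta\equiv0$, which is the claim.

In the first case put $Ux=M_xp$; then $U$ is linear and $M_x=Ux\ot p$.
Otherwise put $Ux=M_x^*p$; then $U$ is conjugate-linear and
$M_x^*=Ux\ot p$. Either way, the left side of \eqref{E:mod} equals
$|\la Ux,z\ra|\,|\la p,z\ra|$. Therefore
\begin{equation}\label{E:U}
|\la Ux,z\ra|=|\la f(x),z\ra|
\end{equation}
for $z\notin p^\perp$, and by continuity in $z$ for all $z$. By
\eqref{E:ray}, this says that $T\ul x=\ul{Ux}$.

For $\|x\|\leq1$, equations \eqref{E:U} and \eqref{E:adj} give
$|\la Ux,z\ra|\leq\|g(z)\|$, so $U$ is bounded by the uniform boundedness
principle. Since $T$ is bijective, $U$ has zero kernel and its range is a
subspace meeting every ray. Thus $U$ is bijective and has a bounded
inverse. With $V=(U^*)^{-1}$ we have
\[
\ul{Ux}\cdot\ul{Vy}=\ul x\cdot\ul y=\ul{Ux}\cdot S\ul y\qquad(x,y\in H),
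\]
and as $U$ is onto, \eqref{E:ray} gives $S\ul y=\ul{Vy}$.
\end{proof}

The two applications to indefinite inner products given in \cite{Mol} now
also hold without the assumption $\dim H\geq3$. The reductions to the
theorem are Moln\'ar's.

\begin{corollary}\label{C:A}
Let $A$ be a bounded invertible linear operator on a nonzero complex
Hilbert space $H$, and write $\ul x\cdot_A\ul y=|\la Ax,y\ra|$. Every
bijection $T$ of $\ul H$ with
\[
T\ul x\cdot_A T\ul y=\ul x\cdot_A\ul y\qquad(x,y\in H)
\]
has the form $T\ul x=\ul{Ux}$, where $U$ is a bounded invertible linear or
conjugate-linear operator and $U^*AU=\epsilon A$ for a constant $\epsilon$
with $|\epsilon|=1$.
\end{corollary}

\begin{proof}
Let $A$ act on rays by $A\ul x=\ul{Ax}$, and put $S=ATA^{-1}$. Then
\[
T\ul x\cdot S\ul y=T(A^{-1}\ul y)\cdot_A T\ul x
=(A^{-1}\ul y)\cdot_A\ul x=\ul x\cdot\ul y,
\]
so the theorem provides $U$ and $V$. From $AT=SA$ we get
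$\ul{AUx}=\ul{VAx}$, that is, $A^{-1}U^*AUx\in\ul x$ for all $x$. A linear
operator for which every nonzero vector is an eigenvector is scalar.
Hence $A^{-1}U^*AU=\epsilon I$, and $|\epsilon|=1$.
\end{proof}

In terms of forms on a finite dimensional space, this reads as follows.

\begin{corollary}
Let $B$ be a non-degenerate sesquilinear form on a nonzero finite
dimensional complex Hilbert space $H$, and let $T$ be a bijection of
$\ul H$ preserving the product $\ul x\cdot_B\ul y=|B(x,y)|$. Then there are
an invertible map $U$ with $T\ul x=\ul{Ux}$ for all $x$ and a constant
$\epsilon$ with $|\epsilon|=1$ such that either $U$ is linear and
$B(Ux,Uy)=\epsilon B(x,y)$ for all $x,y$, or $U$ is conjugate-linear and
$\overline{B(Ux,Uy)}=\epsilon B(x,y)$ for all $x,y$.
\end{corollary}

\begin{proof}
Write $B(x,y)=\la Ax,y\ra$ with $A$ invertible, and take $U$ from
Corollary~\ref{C:A}. The number $\la U^*AUx,y\ra$ equals $B(Ux,Uy)$ if $U$
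is linear, and its complex conjugate if $U$ is conjugate-linear.
\end{proof}

\begin{remark}
It is noted in \cite{Mol} that the theorem has a real version. Here the
proof becomes shorter. With $\ul x=\{x,-x\}$ and $f,g,e,p$ as before, put
\[
M_x=\tfrac14\bigl(f(x+e)\ot f(x+e)-f(x-e)\ot f(x-e)\bigr).
\]
This operator is self-adjoint with quadratic form
$\la x,g(z)\ra\la e,g(z)\ra$, so it is linear in $x$ and satisfies
\eqref{E:mod}. In particular, the form vanishes at $z-\la z,p\ra p$.
Expanding, we find
\[
\la M_xz,z\ra=\la Ux,z\ra\la p,z\ra,\qquad\text{where}\quad
Ux=2M_xp-\la M_xp,p\ra p.
\]
This gives \eqref{E:U} with a linear $U$, and the proof ends as above.
\end{remark}

\begin{remark}
In constructing $U$ and proving it bounded, we used bijectivity only to
obtain \eqref{E:adj} and the unit vector $p$. So let $f,g:H\to H$ be any
maps satisfying \eqref{E:adj}. Unless $f=0$, we may multiply both by the
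same positive constant so that some $f(e)$ is a unit vector. The argument
then yields a bounded linear or conjugate-linear $U$ with
$f(x)\in\ul{Ux}$ for all $x$, and \eqref{E:ray} gives $g(z)\in\ul{U^*z}$
for all $z$. For $f=0$ the same holds with $U=0$.
\end{remark}

\end{document}
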